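\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\UR}{URing}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\eul}{eul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bKU}{{\mathbf{KU}}}
\newcommand{\SP}{\Sigma^\infty_+{\mathbf P}}
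\newcommand{\iso}{\cong}
\newcommand{\sm}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\xra}{\xrightarrow}
\newcommand{\td}[1]{\langle #1\rangle}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\title{A short proof of the global Snaith theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Schwede's theorem that global $K$-theory arises from
  $\Sigma^\infty_+ B_{\gl}U(1)$ by inverting the pre-Bott classes,
  as an ultra-commutative ring spectrum and as a commutative global ring spectrum.
  One elementary argument, about irreducible representations of smallest dimension
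  greater than one, treats all nonabelian compact Lie groups at once.
  One base change argument then yields both universal properties.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By a theorem of Snaith \cite{snaith:cobordism, snaith:localized},
inverting one class in $\pi_2(\Sigma^\infty_+\mC P^\infty)$ produces the complex $K$-theory spectrum.
Schwede \cite{schwede:localization} has recently found a version of this theorem
that holds for all compact Lie groups simultaneously.
The role of $\mC P^\infty$ is played by an ultra-commutative monoid $\bP$
that models the global classifying space of the circle group $T=U(1)$,
and the role of $K$-theory by Joachim's ring spectrum $\bKU$ \cite{joachim}.
The two are related by a morphism of ultra-commutative ring spectra
\[ \eta\ :\ \SP\ \to\ \bKU\ , \]
see \cite[Remark 6.4.20]{schwede:global}.
By construction, $\eta$ sends the tautological class $e_T\in\pi_0^T(\SP)$ to $[\nu_1]\in RU(T)$,
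where $\nu_m$ denotes the standard representation of $U(m)$.
The classes to be inverted are Schwede's {\em pre-Bott classes}
$b_m\in\pi^{U(m)}_{\nu_m}(\SP)$, recalled in Construction \ref{con:pre-Bott}.

The purpose of this paper is to give a simpler proof of the main result
\cite[Theorem A, Theorem 4.6]{schwede:localization}, in its full generality.
It appears below as Theorem \ref{thm:main}.

\medskip
\noindent
{\bf Theorem A} (Schwede){\bf .}
{\em Let $\Cc$ be the $\infty$-category of ultra-commutative ring spectra,
or the $\infty$-category of commutative global ring spectra.
Every morphism $\eta\colon\SP\to\bKU$ in $\Cc$ with $\eta_*(e_T)=[\nu_1]$
is a localization in $\Cc$ by the classes $b_m$, $m\geq 1$.}
\medskip

As in \cite{schwede:localization}, we check the theorem on geometric fixed points.
For abelian groups this comes down to Snaith's theorem.
The original proof has two long parts, and we replace both of them.

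The first part shows that inverting the pre-Bott classes annihilates the
geometric fixed point ring $\Phi^G_*(\SP)$ when $G$ is nonabelian.
In \cite[Section 3]{schwede:localization} this is derived from
a formula indexed by the monomial structures on a representation, followed by a case analysis.
Finite groups are handled by dividing their minimal non-cyclic quotients into three types,
one of which needs Taketa's solvability theorem.
Extensions of finite cyclic groups by tori are handled in three further steps,
and groups with nonabelian identity component by another argument.

Our replacement, Theorem \ref{thm:nonabelian}, has no cases.
If the localized ring were nonzero, then its degree zero part would map to a field,
and the character group of $G$ would embed into the units of that field.
Let $m$ be the smallest dimension greater than one of an irreducible representation.
Since a field has at most $m$ solutions of $x^m=1$,
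the group $G$ turns out to have only one subgroup $H$ of index $m$.
Inducing the quotient of two distinct conjugate characters of $H$ then gives
a representation whose pre-Bott class vanishes in $\Phi^G_0(\SP)$, a contradiction.

The second part is the passage to ultra-commutative ring spectra.
In \cite{schwede:localization} it rests on a symmetric monoidal rectification theorem for modules,
and on the bimonadicity of ultra-commutative over commutative global ring spectra,
both proved in Appendix B of that paper.
We do not compare the two $\infty$-categories at all.
In each of them, pushouts are relative smash products,
and Proposition \ref{prop:base change} shows that this is enough.

Two smaller ingredients also disappear: the double coset formula for block subgroups
of $U(m+n)$, and the separate proof that $\eta$ inverts the classes $b_m$.
No result of \cite{schwede:localization} is used in our proofs.
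We rely on the non-equivariant Snaith theorem, on equivariant Bott periodicity,
and on published foundations of equivariant and global homotopy theory,
all of which are inputs to the original proof as well.
The further results of \cite{schwede:localization},
such as its $G$-equivariant and Real-global variants, are not treated here.\medskip

{\bf History and related results.}
The closest earlier work is \cite{schwede:localization},
which contains the only other proof of Theorem A that we know of.
Besides the statement and the definitions, we take several ideas from it:
the geometric fixed point criterion and the coproduct argument that ends its proof,
the calculation for abelian groups,
and the plan of looking for an induced representation
with a single monomial structure and trivial transfer.
Our Proposition \ref{prop:frames} consists of two easy special cases of
\cite[Theorem 3.12]{schwede:localization}.
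Applying a minimal dimension hypothesis to a permutation representation is Taketa's idea
\cite{taketa}, see also \cite[Chapter 5]{isaacs}.
The vanishing of $\Phi^G_*(\bKU)$ by way of Euler classes is folklore,
and the proof of Proposition \ref{prop:base change} is a standard comparison of homology theories.
What we contribute is the uniform proof of Theorem \ref{thm:nonabelian},
and the observation that this comparison suffices in the ultra-commutative case.

Lurie \cite[Theorem 6.5.1]{lurie:elliptic} proves the non-equivariant theorem
using orientations of the multiplicative group.
Linskens, Meier and Neugebauer \cite{linskens-meier-neugebauer} recover global $K$-theory,
for the family of abelian compact Lie groups, from the oriented multiplicative group.
Quinn and Zhu \cite{quinn-zhu} prove structured Real versions of Snaith's theorem.
Earlier equivariant work for abelian groups is discussed
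in the introduction of \cite{schwede:localization}.\medskip

{\bf Conventions.}
Groups are compact Lie groups, subgroups are closed, and homomorphisms are continuous.
Representations are finite-dimensional and unitary.
A {\em character} of $G$ is an element of $G^*=\Hom(G,T)$.
We use the orthogonal spectrum model of \cite{schwede:global} for the
symmetric monoidal $\infty$-category $\Sc p_{\gl}$ of global spectra.
Commutative global ring spectra are the objects of $\CAlg(\Sc p_{\gl})$.
The $\infty$-category $\UR_{\gl}$ of ultra-commutative ring spectra is obtained from
commutative orthogonal ring spectra by inverting the global equivalences.
Throughout, $\Cc$ denotes either $\CAlg(\Sc p_{\gl})$ or $\UR_{\gl}$.

\section{Recognizing localizations of global ring spectra}

This section reduces the universal property of a localization in $\Cc$
to a statement about graded rings, see Theorem \ref{thm:criterion}.
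The two choices of $\Cc$ are treated together.\medskip

For a global spectrum $X$ and a $G$-representation $V$,
we write $\pi_V^G(X)=\pi_0^G(\Omega^V X)$.
Its elements are represented by $G$-maps $S^{U\oplus V}\to X(U)$.
A homomorphism $\rho\colon G\to K$ induces a restriction map
$\rho^*\colon\pi_V^K(X)\to\pi^G_{\rho^*V}(X)$ for every $K$-representation $V$.
Taking $G$-fixed points of representatives defines a map
\[ \Phi^G\ :\ \pi_V^G(X)\ \to\ \Phi^G_d(X)\ ,\qquad d=\dim_\mR(V^G)\ , \]
to the geometric fixed point homotopy groups; here $V^G$ has its complex orientation.
For ring spectra these maps are multiplicative.
We write $i^*\colon\pi_V^G(X)\to\pi_0^G(X)$ for restriction along the inclusion $i\colon S^0\to S^V$.
If $V^G=0$, then $\Phi^G=\Phi^G\circ i^*$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] On genuine $G$-spectra, $\Phi^G_*$ is a lax symmetric monoidal,
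  sum preserving homology theory.
  For a $G$-spectrum $X$ and a based $G$-CW-complex $Y$ we have
  $\Phi^G_*(X\sm Y)\iso\Phi^G_*(X\sm Y^G)$ and $\Phi_*^G(\Sigma^\infty Y)\iso\pi_*(\Sigma^\infty Y^G)$.
  The functors $\Phi^H_*$ for $H\leq G$ jointly detect equivalences of $G$-spectra.
  See \cite[V.4]{mandell-may} and \cite[Example 3.3.3, Proposition 3.3.10]{schwede:global}.
\item[(F2)] For a global spectrum $X$, a surjection $\epsilon\colon G\to K$ induces a natural
  inflation map $\epsilon^*\colon\Phi^K_*(X)\to\Phi^G_*(X)$ with
  $\epsilon^*\circ\Phi^K=\Phi^G\circ\epsilon^*$.
  For ring spectra it is a ring homomorphism. See \cite[Construction 3.3.4]{schwede:global}.
  We write $\infl\colon\pi_*(X)\to\Phi^G_*(X)$ for inflation from the trivial group.
\item[(F3)] The global stable homotopy category is compactly generated.
  Its forgetful functor to the $G$-equivariant stable homotopy category
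  is exact, sum preserving and strong symmetric monoidal.
  See \cite[Theorem 4.4.3]{schwede:global}, and
  \cite[Theorem 4.5.24]{schwede:global} with the discussion preceding it.
\item[(F4)] Commutative orthogonal ring spectra form a model category whose
  weak equivalences are the global equivalences.
  The modules over such a ring spectrum $R$ form a stable model category, with weak equivalences
  and fibrations created by the global model structure on orthogonal spectra.
  Every cofibration $R\to B$ of commutative orthogonal ring spectra is a cofibration of $R$-modules.
  See \cite[Corollary 4.3.29 (i), Theorem 5.4.3]{schwede:global}.
\end{enumerate}

\begin{defn}[Localization]
  Let $R$ be an object of $\Cc$.
  A class $v\in\pi_V^K(R)$ is {\em invertible} if multiplication by $v$
  is an equivalence of $K$-spectra $R\sm S^V\to R$.
  Let $\Xc$ be a set of classes $v\in\pi_V^K(R)$, where $K$ and $V$ may vary.
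  A {\em localization by $\Xc$} in $\Cc$ is an initial object of the full subcategory
  of $\Cc_{R/}$ whose objects send all elements of $\Xc$ to invertible classes.
\end{defn}

\begin{prop}[Base change]\label{prop:base change}
  Let $j\colon R\to S$ and $R\to B$ be morphisms in $\Cc$, with pushout $Q$.
  Let $G$ be a compact Lie group, and suppose that the ring homomorphism $\Phi^G_*(j)$
  is a localization by a set $D$ of homogeneous elements of even degree.
  Then $B\to Q$ induces an isomorphism $\Phi^G_*(B)[D^{-1}]\iso\Phi^G_*(Q)$.
\end{prop}
\begin{proof}
  We first describe $B\to Q$ as the unit of an extension of scalars functor
  $F\colon\Dc(R)\to\Dc(S)$ between triangulated categories of modules.

  If $\Cc=\CAlg(\Sc p_{\gl})$, let $\Dc(R)$ be the homotopy category of $R$-modules in $\Sc p_{\gl}$,
  and let $F=-\sm_R S$. Pushouts of commutative algebras are relative tensor products
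  \cite[Proposition 3.2.4.7, Corollary 3.4.1.7]{lurie:HA},
  so the underlying $R$-module morphism of $B\to Q$ is the unit $B\to F(B)$.

  If $\Cc=\UR_{\gl}$, represent the two given morphisms by cofibrations between
  cofibrant commutative orthogonal ring spectra.
  Their strict pushout $B\sm_R S$ is then a homotopy pushout,
  so it represents $Q$ \cite[Section 7.5]{cisinski}.
  Let $\Dc(R)$ be the homotopy category of the model category of $R$-modules,
  and let $F$ be the left derived functor of the left Quillen functor $-\sm_R S$.
  By (F4) the $R$-module $B$ is cofibrant, so again $B\to Q$ is the unit $B\to F(B)$.

  From here on the two cases are the same.
  The set $D$ acts invertibly on every $\Phi^G_*(S)$-module.
  So for $M$ in $\Dc(R)$, the unit induces a map
  \[ \theta_M\ :\ \Phi^G_*(M)[D^{-1}]\ \to\ \Phi^G_*(F(M))\ . \]
  This is a transformation of sum preserving homology theories on $\Dc(R)$.
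  We show that it is always an isomorphism; the case $M=B$ is the proposition.

  The forgetful functor from $\Dc(R)$ to the global stable homotopy category is conservative,
  preserves sums, and has the left adjoint $X\mapsto X\sm R$.
  Hence the free modules on a set of compact generators are compact and detect zero objects,
  and so they generate $\Dc(R)$ as a localizing subcategory \cite[Lemma 2.2.1]{schwede-shipley}.
  We may therefore assume that $M=X\sm R$, in which case the unit is $X\sm j$.
  By (F3), $\theta_M$ is then the map
  \[ \Phi^G_*(Y\sm R)[D^{-1}]\ \to\ \Phi^G_*(Y\sm S) \]
  induced by $j$, where $Y$ is the underlying $G$-spectrum of $X$.
  This map makes sense for all $G$-spectra $Y$,
  and is a transformation of sum preserving homology theories in $Y$.
  So it suffices to consider $Y=\Sigma^\infty_+G/H$.
  For $H\ne G$ both sides vanish by (F1), and for $H=G$ the map is an isomorphism by hypothesis.
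\end{proof}

Given a set $\Xc$ of classes as above and a group $G$, we let $\Xc_G\subset\Phi^G_*(R)$
be the set of all elements $\Phi^G(\rho^*(v))$, where $v\in\pi_V^K(R)$ belongs to $\Xc$
and $\rho\colon G\to K$ is a homomorphism.

\begin{theorem}\label{thm:criterion}
  Let $j\colon R\to S$ be a morphism in $\Cc$ such that for every compact Lie group $G$,
  the ring homomorphism $\Phi^G_*(j)$ is a localization by $\Xc_G$.
  Then $j$ is a localization by $\Xc$ in $\Cc$.
\end{theorem}
\begin{proof}
  Let $B$ be an object of $\Cc$ and $w\in\pi_V^K(B)$.
  For $H\leq K$, the morphism $B\sm S^V\to B$ given by $w$
  induces multiplication by $\Phi^H(\res^K_H(w))$ on $\Phi^H_*(B)$.
  So by (F1), $w$ is invertible if and only if all these elements are units.
  Every homomorphism $\rho\colon G\to K$ is a surjection followed by an inclusion.
  So by (F2), it is equivalent to ask that all $\Phi^G(\rho^*(w))$ are units.
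  Thus a morphism $f\colon R\to B$ inverts $\Xc$
  if and only if $\Phi^G_*(f)$ inverts $\Xc_G$ for all $G$.
  In particular, $j$ inverts $\Xc$.

  Now let $f\colon R\to B$ invert $\Xc$, and let $Q$ be the pushout of $f$ and $j$.
  By Proposition \ref{prop:base change}, the morphism $B\to Q$ is an isomorphism on $\Phi^G_*$
  for all $G$. By (F1) it is a global equivalence, and hence an equivalence in $\Cc$.
  So the projection of mapping spaces
  \[ \Cc_{R/}(B,B)\times\Cc_{R/}(S,B)\ \simeq\ \Cc_{R/}(Q,B)\ \to\ \Cc_{R/}(B,B) \]
  is an equivalence. Its fiber over the identity is $\Cc_{R/}(S,B)$, which is thus contractible.
\end{proof}

\section{Pre-Bott classes and characters}

We now recall the ring spectrum $\SP$ and its pre-Bott classes.
We then describe its geometric fixed point rings,
and the elements in them that are associated with sums of characters.\medskip

Let $N_m=\Sigma_m\wr T$ be the group of monomial matrices in $U(m)$.
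The product of the nonzero entries of a monomial matrix defines a character
\[ p_m\ :\ N_m\ \to\ T\ ,\qquad (\sigma;\lambda_1,\dots,\lambda_m)\ \longmapsto\ \lambda_1\cdots\lambda_m\ . \]

\begin{construction}[The ring spectrum $\SP$]
  The ultra-commutative monoid $\bP$ of \cite[(2.3.20)]{schwede:global}
  assigns to a real inner product space $U$ the space of complex lines
  in the symmetric algebra $\Sym(U_\mC)$.
  Its multiplication is the tensor product of lines, under the isomorphism
  $\Sym(U_\mC)\tensor\Sym(U'_\mC)\iso\Sym((U\oplus U')_\mC)$.
  This makes $\SP$ a commutative orthogonal ring spectrum.

  The underlying $G$-space of $\bP$ is the projective space of a complete complex $G$-universe.
  Its fixed point space has one component $\bP_\chi\iso\mC P^\infty$ for every $\chi\in G^*$,
  consisting of the lines on which $G$ acts by $\chi$.
  Any point of $\bP_\chi$ defines a class $\td{\chi}\in\pi_0^G(\SP)$. We set
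  \[ e_T=\td{\Id_T}\ \in\ \pi_0^T(\SP) \text{\qquad and\qquad}
    \chi^\sharp=\Phi^G\td{\chi}\ \in\ \Phi^G_0(\SP)\ . \]
  Reading off the action on a representing line gives the relations
  \begin{equation}\label{eq:lines}
    \td{1}=1\ ,\quad \td{\chi}\cdot\td{\psi}=\td{\chi\psi}\ ,\quad
    \rho^*\td{\chi}=\td{\chi\circ\rho}\ ,\quad P^m(e_T)=\td{p_m}\ .
  \end{equation}
  Here $P^m\colon\pi_V^T(\SP)\to\pi^{N_m}_{V^m}(\SP)$ is the power operation,
  which forms the $m$-fold smash power of a representative and then multiplies.
  The last relation holds because $N_m$ acts on $\nu_1^{\tensor m}$ by $p_m$.
\end{construction}

\begin{construction}[Pre-Bott classes, {\cite[Section 2]{schwede:localization}}]\label{con:pre-Bott}
  For every global spectrum $X$, restriction from $T$ to the trivial group is split by inflation,
  in all degrees. So the cofiber sequence $T_+\to S^0\to S^{\nu_1}$ yields an exact sequence
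  \begin{equation}\label{eq:ses}
    0\ \to\ \pi^T_{\nu_1}(X)\ \xra{\ i^*\ }\ \pi_0^T(X)\ \xra{\ \res\ }\ \pi_0(X)\ \to\ 0\ .
  \end{equation}
  The class $b_1\in\pi^T_{\nu_1}(\SP)$ is defined by the condition $i^*(b_1)=1-e_T$, and
  \[ b_m\ =\ \tr_{N_m}^{U(m)}(P^m(b_1))\ \in\ \pi^{U(m)}_{\nu_m}(\SP)\ . \]
  The transfer is the degree zero transfer of the $U(m)$-spectrum $\Omega^{\nu_m}(\SP)$.
  We write $b_{\cl}\in\pi_2(\SP)$ for the restriction of $b_1$ to the trivial group.

  If a $G$-representation $V$ is given in an orthonormal basis by $\rho\colon G\to U(m)$, we set
  \[ c(V)\ =\ \Phi^G(\rho^*(b_m))\ \in\ \Phi^G_*(\SP)\ . \]
  This class is represented by the $\rho(G)$-fixed points of a representative of $b_m$.
  Conjugating $\rho$ by $u\in U(m)$ only translates this fixed point map by $u$,
  so $c(V)$ does not depend on the basis.
  For $\Xc=\{b_m\}_{m\geq 1}$, the set $\Xc_G$ consists of
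  the classes $c(V)$ of all nonzero $G$-representations $V$.
\end{construction}

\begin{prop}\label{prop:characters}
  Let $G$ be a compact Lie group.
  \begin{enumerate}[\em (i)]
  \item The map $\mZ[G^*]\tensor\pi_*(\SP)\to\Phi^G_*(\SP)$ that sends
    $\chi\tensor y$ to $\chi^\sharp\cdot\infl(y)$ is an isomorphism of graded rings.
  \item For the trivial character we have $c(1)=\infl(b_{\cl})$.
    For every other character $\chi$ we have $c(\chi)=1-\chi^\sharp$.
  \item For all characters $\chi_1,\dots,\chi_m$ we have
    $c(\chi_1\oplus\dots\oplus\chi_m)=c(\chi_1)\cdots c(\chi_m)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) The map is a ring homomorphism by \eqref{eq:lines} and (F2).
  By (F1), its target is the direct sum of the groups $\pi_*(\Sigma^\infty_+\bP_\chi)$.
  On the summand indexed by $\chi$, it is induced by the map $\mC P^\infty\to\bP_\chi$
  that tensors with a fixed line in $\bP_\chi$.
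  This map is the projectivization of a linear embedding between spaces
  of countably infinite dimension, and hence a weak equivalence.

  (ii) The first formula is an instance of (F2).
  For $\chi\ne 1$ we have $c(\chi)=\Phi^G(\chi^*(i^*(b_1)))=\Phi^G(\chi^*(1-e_T))=1-\chi^\sharp$.

  (iii) The double coset formula for a maximal torus and its normalizer
  \cite[IV Corollary 6.7 (i)]{lms} states that
  $\res^{U(m)}_{T^m}\circ\tr_{N_m}^{U(m)}=\res^{N_m}_{T^m}$.
  So $b_m$ and $P^m(b_1)$ have the same restriction to $T^m$,
  namely the external product $b_1\times\dots\times b_1$.
  Now restrict along $(\chi_1,\dots,\chi_m)\colon G\to T^m$ and apply $\Phi^G$.
\end{proof}

\section{Geometric fixed points at nonabelian groups}

This section contains the main step, Theorem \ref{thm:nonabelian}:
for a nonabelian group, some product of the classes $c(V)$ is zero.
We need to know $c(V)$ in two situations only,
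and we describe these in Proposition \ref{prop:frames}.\medskip

A {\em frame} of an $m$-dimensional $G$-representation is an unordered set
of $m$ mutually orthogonal lines. It is {\em invariant} if $G$ permutes these lines.
The space of frames of $\mC^m$ is $U(m)/N_m$.
If the representation is irreducible, then $G$ permutes the lines of an invariant frame transitively.
The stabilizer of each line then has index $m$, and the representation
is induced from the character by which the stabilizer acts on that line.

\begin{construction}[Transfer of characters]
  Let $H$ be a subgroup of finite index $m$ in $G$, with coset representatives $g_1,\dots,g_m$.
  For $g\in G$, write $g g_k=g_{\sigma(k)}h_k$ with $\sigma\in\Sigma_m$ and $h_k\in H$.
  The representation $\ind_H^G(\chi)$ induced from $\chi\in H^*$ is given by the homomorphism
  \[ \rho_\chi\ :\ G\ \to\ N_m\ ,\qquad g\ \longmapsto\ (\sigma;\chi(h_1),\dots,\chi(h_m))\ . \]
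  The classical {\em transfer} of $\chi$ is the character $\tau(\chi)=p_m\circ\rho_\chi$ of $G$, so
  \[ \tau(\chi)(g)\ =\ {\prod}_{k}\ \chi(g_{\sigma(k)}^{-1}\, g\, g_k)\ . \]
  This formula shows that $\tau\colon H^*\to G^*$ is a homomorphism,
  that it does not depend on the coset representatives, and that
  \begin{equation}\label{eq:transfer_res}
    \tau(\alpha|_H)\ =\ \alpha^m \text{\qquad for all $\alpha\in G^*$.}
  \end{equation}
  Now suppose that $H$ is normal, and write $\chi^t(h)=\chi(t^{-1}h t)$ for $t\in G$.
  Computing $\tau(\chi)$ with the representatives $g_k t$ gives
  \begin{equation}\label{eq:transfer_conj}
    \tau(\chi^t)\ =\ \tau(\chi)\ .
  \end{equation}
  Moreover, the restriction of $\ind_H^G(\chi)$ to $H$ is the sum of the $m$ conjugates $\chi^t$,
  for $t H\in G/H$. By Frobenius reciprocity,
  $\ind_H^G(\chi)$ is irreducible precisely when these conjugates are pairwise distinct.
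\end{construction}

We will use the formula for the geometric fixed points of a stable transfer.
Let $X$ be a global spectrum, $L$ a subgroup of $K$, and $y\in\pi_0^L(X)$.
Let $G$ act on $K/L$ through a homomorphism $\rho\colon G\to K$. Then
\begin{equation}\label{eq:fix_of_transfer}
  \Phi^G(\rho^*(\tr_L^K(y)))\ =\ \sum_{M\in\pi_0((K/L)^G)}\eul(M)\cdot\Phi^G(\rho_M^*(y))\ .
\end{equation}
Here $\eul(M)$ is the Euler characteristic of the component $M$,
and $\rho_M\colon G\to L$ sends $g$ to $k^{-1}\rho(g)k$, for a chosen point $k L\in M$.
For inclusions $\rho$ this is \cite[Proposition 3.4.2 (ii)]{schwede:global},
and the general case follows by inflation from $\rho(G)$.
In our applications, $(K/L)^G$ is empty or a single point.

\begin{prop}\label{prop:frames}
  Let $V$ be a nontrivial irreducible $G$-representation.
  \begin{enumerate}[\em (i)]
  \item If $V$ has no invariant frame, then $c(V)=0$.
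  \item If $V=\ind_H^G(\psi)$ for a character $\psi$ of a subgroup $H$ of finite index,
    and if $V$ has only one invariant frame, then $c(V)=1-\tau(\psi)^\sharp$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $V$ be given by $\rho\colon G\to U(m)$.
  Since $V^G=0$, and since $i^*$ commutes with restrictions, transfers and power operations,
  \[ c(V)\ =\ \Phi^G(\rho^*(\tr_{N_m}^{U(m)}(P^m(1-e_T))))\ . \]
  The $G$-fixed points of $U(m)/N_m$ are the invariant frames,
  so (i) follows from \eqref{eq:fix_of_transfer}.

  In (ii) we take $\rho=\rho_\psi$. The identity coset is then the only fixed point,
  and \eqref{eq:fix_of_transfer} gives $c(V)=\Phi^G(\rho_\psi^*(P^m(1-e_T)))$.
  The sum formula for power operations \cite[Definition 5.1.6, Theorem 5.1.11]{schwede:global},
  applied to $1=(1-e_T)+e_T$, reads
  \[ 1\ =\ P^m(1-e_T)+P^m(e_T)+
    \sum_{0<k<m}\tr_{N_k\times N_{m-k}}^{N_m}\bigl(P^k(1-e_T)\times P^{m-k}(e_T)\bigr)\ . \]
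  We apply $\Phi^G\circ\rho_\psi^*$ to this equation.
  The space $N_m/(N_k\times N_{m-k})$ is the set of $k$-element subsets of the frame.
  For $0<k<m$ it has no $G$-fixed point, because $G$ acts transitively on the frame.
  So the transfers contribute nothing, by \eqref{eq:fix_of_transfer}.
  By \eqref{eq:lines}, what remains is $1=c(V)+(p_m\circ\rho_\psi)^\sharp=c(V)+\tau(\psi)^\sharp$.
\end{proof}

\begin{theorem}\label{thm:nonabelian}
  Every nonabelian compact Lie group $G$ has nontrivial irreducible representations
  $V_1,\dots,V_r$, not necessarily distinct, with $c(V_1)\cdots c(V_r)=0$ in $\Phi^G_0(\SP)$.
\end{theorem}
\begin{proof}
  Suppose not. Then some prime ideal of the commutative ring $\Phi^G_0(\SP)$ avoids all these products.
  So there is a ring homomorphism $\varphi\colon\Phi^G_0(\SP)\to\mF$ to a field
  such that $\varphi(c(V))\ne 0$ for all nontrivial irreducible $V$.
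  In particular $\varphi(1-\alpha^\sharp)\ne 0$ for all nontrivial characters $\alpha$,
  so $\alpha\mapsto\varphi(\alpha^\sharp)$ embeds the group $G^*$ into $\mF^\times$.

  Since $G$ is nonabelian, it has an irreducible representation of dimension greater than one.
  Let $V$ be one of smallest such dimension, and put $m=\dim(V)$.
  Then {\em every reducible representation of dimension $m$ is a sum of characters}.
  We set
  \[ E\ =\ \{\alpha\in G^*\mid\alpha^m=1\}\text{\qquad and\qquad}
    H\ =\ {\bigcap}_{\alpha\in E}\ker(\alpha)\ . \]
  Because $G^*$ embeds into $\mF^\times$, the set $E$ has at most $m$ elements.\smallskip

  {\em Step 1: Every subgroup $L$ of index $m$ equals $H$.}
  The permutation representation $\mC[G/L]$ has dimension $m$ and contains the trivial representation,
  so it is a sum of characters. Hence all commutators act trivially on $G/L$.
  So $L$ is normal, and $G/L$ is abelian of order $m$.
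  The $m$ characters of $G/L$ lie in $E$, so they are all of $E$.
  Their common kernel is $L$, and thus $L=H$.\smallskip

  {\em Step 2: The group $H$ has index $m$, and it has a character $\psi\ne 1$ with $\tau(\psi)=1$.}
  Since $c(V)\ne 0$, the representation $V$ has an invariant frame,
  by Proposition \ref{prop:frames} (i).
  So $V$ is induced from a character $\chi$ of a subgroup of index $m$,
  and this subgroup is the normal subgroup $H$, by Step 1.
  Choose $t\in G\setminus H$ and put
  \[ \psi\ =\ \chi^t\cdot\chi^{-1}\ . \]
  Then $\psi\ne 1$ because $V$ is irreducible, and $\tau(\psi)=1$ by \eqref{eq:transfer_conj}.\smallskip

  {\em Step 3: The representation $W=\ind_H^G(\psi)$ is irreducible and has only one invariant frame.}
  The dimension of $W$ is $m$. If $W$ were reducible, it would thus contain a character $\alpha$ of $G$.
  Then $\alpha|_H=\psi$ by Frobenius reciprocity,
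  and $\alpha^m=\tau(\psi)=1$ by \eqref{eq:transfer_res}.
  So $\alpha\in E$, and $\psi=\alpha|_H=1$ by the definition of $H$, which is false.
  Hence $W$ is irreducible.
  Its restriction to $H$ is therefore a sum of $m$ distinct characters,
  and contains exactly $m$ invariant lines.
  By Step 1, each line of an invariant frame has stabilizer $H$.
  So these $m$ lines form the only invariant frame.\smallskip

  Proposition \ref{prop:frames} (ii) now gives $c(W)=1-\tau(\psi)^\sharp=0$.
  This contradicts $\varphi(c(W))\ne 0$.
\end{proof}

\begin{eg}
  The passage from $\chi$ to $\psi$ cannot be omitted.
  Let $G$ be the normalizer of the diagonal torus $H$ in $SU(2)$,
  and let $V=\ind_H^G(\chi)$ be the standard representation.
  The nonzero entries of a matrix in $G\setminus H$ have product $-1$,
  so $\tau(\chi)\ne 1$ and $c(V)=1-\tau(\chi)^\sharp\ne 0$.
  Here $\psi=\chi^{-2}$, and $c(\ind_H^G(\chi^{-2}))=0$.
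\end{eg}

\section{The universal property of global \texorpdfstring{$K$}{K}-theory}

In this section we verify the hypothesis of Theorem \ref{thm:criterion} for the morphism $\eta$,
and thereby prove Theorem A.\medskip

The underlying $G$-spectrum of $\bKU$ represents $G$-equivariant $K$-theory,
see \cite[Theorem 4.4]{joachim} or \cite[Corollary 6.4.23, Theorem 6.4.24]{schwede:global}.
We use the following classical results.
\begin{enumerate}
\item[(K1)] We have $\pi_*(\bKU)=\mZ[\beta^{\pm 1}]$ with $\beta$ of degree 2, and
  $\pi_*^G(\bKU)=RU(G)\tensor\pi_*(\bKU)$ as rings, naturally in $G$ \cite{segal}.
\item[(K2)] (Bott periodicity \cite[Section 4]{atiyah}, \cite[\S 3]{segal}.)
  Every $G$-representation $V$ has an invertible class $\beta_V\in\pi_V^G(\bKU)$
  with $i^*(\beta_V)=\lambda_{-1}(V)=\sum_k(-1)^k[\Lambda^k V]$.
  Consequently, $\Phi^G\colon\pi_*^G(\bKU)\to\Phi^G_*(\bKU)$ is a localization
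  by the classes $\lambda_{-1}(V)$ with $V^G=0$, see \cite[Proposition 3.20]{greenlees-may}.
\item[(K3)] (Snaith's theorem \cite[Theorem 2.12]{snaith:localized}.)
  Let $x$ be the class of $\mC P^1$, which generates the first summand of
  $\pi_2(\Sigma^\infty_+\mC P^\infty)=\pi_2(\Sigma^\infty\mC P^\infty)\oplus\pi_2(\mS)$.
  Then $\pi_*(\Sigma^\infty_+\mC P^\infty)[x^{-1}]=\mZ[x^{\pm 1}]$.
\end{enumerate}

\begin{theorem}\label{thm:geomfix}
  Let $\eta\colon\SP\to\bKU$ be a morphism in $\Cc$ with $\eta_*(e_T)=[\nu_1]$,
  and let $G$ be a compact Lie group.
  Then the ring homomorphism $\Phi^G_*(\eta)$ is a localization by the classes $c(V)$
  of all nonzero $G$-representations $V$.
\end{theorem}
\begin{proof}
  We first show that $\pi_*(\eta)$ is a localization by $b_{\cl}$.
  The classes $\eta_*(b_1)$ and $\beta_{\nu_1}$ both map to $1-[\nu_1]$ under $i^*$,
  so they are equal by \eqref{eq:ses}. Hence $\eta_*(b_{\cl})$ is a unit of $\mZ[\beta^{\pm 1}]$.
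  Write $b_{\cl}=n x+s$ with $n\in\mZ$ and $s\in\pi_2(\mS)$.
  Then $s^2=0$, because $\pi_4(\mS)=0$, and so $\eta_*(s)=0$.
  It follows that $n=\pm 1$ and $\eta_*(x)=\pm\beta$.
  So inverting $b_{\cl}$ is the same as inverting $x$, and (K3) proves the claim.

  Now let $G$ be abelian, so that $RU(G)=\mZ[G^*]$.
  For $\chi\in G^*$ we have $\eta_*\td{\chi}=\chi^*(\eta_*(e_T))=[\chi]$.
  So Proposition \ref{prop:characters} (i) and (K1) identify $\Phi^G_*(\eta)$ with the composite
  \[ \mZ[G^*]\tensor\pi_*(\SP)\ \xra{\Id\tensor\pi_*(\eta)}\ \mZ[G^*]\tensor\pi_*(\bKU)
    \ \xra{\ \Phi^G\ }\ \Phi^G_*(\bKU)\ . \]
  The first map is a localization by $1\tensor b_{\cl}$.
  Every $G$-representation is a sum of characters, and $\lambda_{-1}$ takes sums to products.
  So by (K2), the second map is a localization by the elements $1-\chi$ for $\chi\ne 1$.
  By Proposition \ref{prop:characters} (ii), the composite is a localization
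  by the classes $c(\chi)$ for all $\chi\in G^*$.
  By Proposition \ref{prop:characters} (iii), every $c(V)$ is a product of these classes.
  This proves the theorem for abelian groups.

  Finally, let $G$ be nonabelian. By Theorem \ref{thm:nonabelian}, the localization
  of $\Phi^G_*(\SP)$ is the zero ring, so we must show that $\Phi^G_*(\bKU)=0$.
  Choose an irreducible representation $V$ of dimension at least 2,
  and let $U$ be the representation on the traceless endomorphisms of $V$.
  By Schur's lemma, $U^G=0$.
  Each single element $g\in G$ does fix a nonzero vector of $U$,
  namely the difference of the projections onto two orthogonal eigenlines of $g$ in $V$.
  So the class function $g\mapsto\det(1-g|_U)$ of $\lambda_{-1}(U)$ is zero.
  Hence $\lambda_{-1}(U)=0$, and $\Phi^G_*(\bKU)=0$ by (K2).
\end{proof}

\begin{theorem}\label{thm:main}
  Let $\Cc$ be $\CAlg(\Sc p_{\gl})$ or $\UR_{\gl}$, and
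  let $\eta\colon\SP\to\bKU$ be a morphism in $\Cc$ with $\eta_*(e_T)=[\nu_1]$.
  Then $\eta$ is a localization by $\{b_m\}_{m\geq 1}$ in $\Cc$.
\end{theorem}
\begin{proof}
  Let $\Xc=\{b_m\}_{m\geq 1}$. Theorem \ref{thm:geomfix} says that $\Phi^G_*(\eta)$
  is a localization by $\Xc_G$ for every compact Lie group $G$.
  So Theorem \ref{thm:criterion} applies.
\end{proof}

\end{document}
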